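# Towards QCD running in 6 loops: the ghost anomalous dimension at order $1/n_f^2$ and its relation to the quark mass anomalous dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form, for every number of loops $L$, the $n_f^{L-2}$ term of the Landau gauge ghost anomalous dimension of QCD with a general gauge group. This gives the complete $n_f^4$ term at six loops. It also gives an all-loop identity between the ghost and quark mass anomalous dimensions through order $1/n_f^2$.

## 1. Introduction

The renormalization group (RG) functions of QCD control the scale dependence of its parameters and Green functions. The first two to be computed at five loops were the anomalous dimensions of the quark mass and of the ghost field, by Baikov, Chetyrkin and Kühn [1]. Later work has gone in three directions.

i. The five-loop programme was completed for a general gauge group. This covers the quark mass [2], the $\beta$-function [3], the ghost field [4] and all covariant gauges [5].

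ii. At six loops, QED has been renormalized in full [6]. For QCD there are predictions of the $\pi$-dependent terms [7, 8] and Padé estimates [9].

iii. The $1/n_f$ expansion reaches all loop orders. The highest power of $n_f$ is known for the fields and the $\beta$-function [10, 11]. The next power is known for the quark field and mass [12, 13].

For the ghost field, to our knowledge, the next-to-highest power of $n_f$ is known only through five loops. Here we compute it to all orders.

One obstacle is that the analytic regularization used at large $n_f$ breaks gauge invariance and shifts the ghost-gluon coupling. This shift was pointed out in [12, 13] but was not needed there. We fix it from a Slavnov-Taylor identity. We then compute the *difference* between the corrections to the ghost and quark exponents, in which the difficult gluon self-energy graphs cancel.

The ghost field is one of the two ingredients of the $\beta$-function in the Landau gauge. The result therefore supplies one of the two inputs for the $n_f^4$ term of the six-loop $\beta$-function.

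## 2. Preliminaries

We work in the Landau gauge and the $\overline{\rm MS}$ scheme, with scale $M$ and $h=\alpha_s/(4\pi)$. Anomalous dimensions are normalized as in [1]:

$$\gamma=-\frac{{\rm d}\ln Z}{{\rm d}\ln M^2}=-\sum_{i\ge0}(\gamma)_i\,h^{i+1}.$$

The ghost-gluon vertex is not renormalized [14], so $\beta=-2\gamma_3^c-\gamma_3$. Here $\gamma_3^c$ and $\gamma_3$ belong to the ghost and gluon fields.

In $d=2\mu=4-2\epsilon$ dimensions, ${\rm d}\ln h/{\rm d}\ln M^2=-\epsilon+\beta(h)$. At the fixed point $\beta(h_*)=\epsilon$, the inverse ghost and quark propagators scale as $p^2(p^2)^{\kappa}$ and $\not p\,(p^2)^{\theta}$, with $\kappa=\gamma_3^c(h_*)$.

We set $n=4T_Fn_f$ and expand in $1/n$ at fixed $b=nh/3$. Define

$$u=\frac{\Gamma(2\mu)}{2\Gamma^3(\mu)\Gamma(2-\mu)},\qquad z=\frac un,\qquad c=\frac{2\mu-1}{2\mu},$$

$$\begin{aligned}
\Theta&=\psi'(\mu-1)-\psi'(1),\\
\Psi&=\psi(2\mu-3)+\psi(3-\mu)-\psi(1)-\psi(\mu-1),\\
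\Phi&=\psi'(2\mu-3)-\psi'(3-\mu)-\psi'(\mu-1)+\psi'(1),\\
R&=\mu-\frac{15}2+\frac1\mu-\frac2{\mu-2}+\frac1{2\mu-1}-\frac1{2\mu-3}.
\end{aligned}$$

We use three published results.

**(A) The $\beta$-function.** Eq. (10) of [11] is equivalent to $\beta=b+bB(b)/n+O(1/n^2)$, with $B(0)=-11C_A$ and

$$B'(x)=\frac{4cu}{x}\bigg|_{\mu=2-x}\left[(1-2x)(1+x)C_F+\frac{20-43x+32x^2-14x^3+4x^4}{4(3-2x)(1-x)}\,C_A\right].\tag{2.1}$$

**(B) The quark exponents.** We rewrite eqs. (24)–(38) of [12], where $\eta=-2\theta$ and $\gamma_m$ is twice ours. Up to $O(1/n^3)$,

$$\theta=\theta_1\big[1+z(C_Fe_F+C_Ae_A)\big],\qquad \theta_1=-2(\mu-2)\,c\,C_Fz,\tag{2.2}$$

$$\gamma_m(h_*)=-4cC_Fz\left\{1+zC_F\Big[e_F+4-\frac1\mu+\frac1{\mu-2}\Big]+zC_A\Big[e_A-\frac{\mu(2\mu-3)^2}{4(\mu-1)(\mu-2)}\Big]\right\},\tag{2.3}$$

where

$$\begin{aligned}
e_F&=6(\mu-1)\Theta+4-\frac{11}\mu+\frac6{\mu^2}-\frac6{\mu-1}-\frac1{\mu-2},\\
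e_A&=R\Psi-(\mu-1)(\Psi^2+\Phi)+3-\frac{11}{6\mu}-\frac{19}{6(\mu-2)}-\frac{13}{6(2\mu-1)}+\frac1{6(2\mu-3)}.
\end{aligned}$$

**(C) The critical theory** ([13], Sections 2 and 3; see also [15]). At $h_*$, Landau gauge QCD is equivalent to the non-abelian Thirring model

$$\mathcal L=\bar\psi(\not\partial-i\not A)\psi+\partial_\nu\bar c\,(\partial_\nu c+\lambda A_\nu\times c),\qquad \partial\cdot A=0 .$$

The model is regularized by shifting the index of the gluon propagator by $\Delta$ [16]. In minimal subtraction the equivalence holds at a value $\lambda=1+O(1/n)$. Through $O(1/n^2)$, an exponent is the sum over graphs of the residue of the simple pole in $\Delta$, taken after subtraction of subdivergences and weighted by the number of gluon lines.

## 3. Six-loop running of the ghost field

Our main result, derived in Section 5, is

$$\kappa=c\,C_Az\,\big[1+z(C_Ff_F+C_Af_A)\big]+O(1/n^3),\tag{3.1}$$

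$$\boxed{\begin{aligned}
f_F={}&6(\mu-1)\Theta+8-\frac{12}\mu+\frac4{\mu^2}-\frac6{\mu-1},\\
f_A={}&(\mu-1)\Big(\frac32\Theta-\Psi^2-\Phi\Big)+R\Psi+3-2\mu-\frac4{3\mu}+\frac1{\mu^2}\\
&-\frac1{\mu-1}-\frac{11}{3(\mu-2)}-\frac{13}{6(2\mu-1)}+\frac1{6(2\mu-3)} .
\end{aligned}}\tag{3.2}$$

The leading term is that of [10]. The function $f_F$ is an abelian vacuum polarization effect, and corresponds to the $1/N$ correction to the current two-point function studied in [17]. The essential new quantity is $f_A$.

Since $\overline{\rm MS}$ RG functions do not depend on $\epsilon$, we have $\gamma_3^c(h)=\kappa|_{\epsilon=\beta(h)}$. Put $K(b)=cu$, with all functions evaluated at $\mu=2-b$. Then, to all loop orders,

$$\gamma_3^c=\frac{C_A}{n}K(b)+\frac{C_A}{n^2}\Big[K(b)\,u\,(C_Ff_F+C_Af_A)+bB(b)K'(b)\Big]+O(1/n^3).\tag{3.3}$$

Six loops require the following expansions. We use the hatted zetas of [7], $\hat\zeta_3=\zeta_3+\frac32b\zeta_4-\frac52b^3\zeta_6$ and $\hat\zeta_5=\zeta_5+\frac52b\zeta_6$:

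$$u=\frac{b(3-2b)(1-2b)}{(1-b)^2}\big(1+2b^3\hat\zeta_3+6b^5\hat\zeta_5+\dots\big),$$

$$\Theta=2b\hat\zeta_3+4b^3\hat\zeta_5+\dots,\qquad \Phi=4b\hat\zeta_3+32b^3\hat\zeta_5+\dots,\qquad \Psi=-4b^2\hat\zeta_3-16b^4\hat\zeta_5+\dots$$

Write the next-to-highest power of $n_f$ in $(\gamma_3^c)_i$ as $C_A(T_Fn_f)^{i-1}(C_F\,\mathcal F_i+C_A\,\mathcal A_i)$. Through five loops, eq. (3.3) gives:

| $i$ | $\mathcal F_i$ | $\mathcal A_i$ |
|---|---|---|
| 1 | $0$ | $-\frac{95}{48}$ |
| 2 | $\frac{45}4-12\zeta_3$ | $\frac{97}{108}+9\zeta_3$ |
| 3 | $-\frac{115}{27}+40\zeta_3-24\zeta_4$ | $-\frac{628}{81}-30\zeta_3+18\zeta_4$ |
| 4 | $-\frac{14765}{486}-\frac{232}9\zeta_3+80\zeta_4-\frac{128}3\zeta_5$ | $-\frac{23837}{972}-\frac{3820}{81}\zeta_3-\frac{364}9\zeta_4+\frac{928}9\zeta_5$ |

All nineteen nonzero coefficients agree with the direct calculation, eqs. (3.11)–(3.14) of [5]. None of them enters our derivation.

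At six loops we find

$$\begin{aligned}
(\gamma_3^c)_5={}&C_AT_F^5n_f^5\left[\frac{3608}{729}+\frac{4480}{729}\zeta_3+\frac{640}{81}\zeta_4-\frac{512}{27}\zeta_5\right]\\
&+C_AC_FT_F^4n_f^4\left[-\frac{166006}{3645}+\frac{174976}{1215}\zeta_3-\frac{1024}9\zeta_3^2-\frac{3232}{45}\zeta_4+\frac{1280}9\zeta_5-\frac{640}9\zeta_6\right]\\
&+C_A^2T_F^4n_f^4\left[-\frac{217906}{3645}+\frac{489352}{3645}\zeta_3+\frac{3328}{27}\zeta_3^2-\frac{12136}{81}\zeta_4-\frac{22208}{81}\zeta_5+\frac{7840}{27}\zeta_6\right]\\
&+O(n_f^3).
\end{aligned}\tag{3.4}$$

The first line follows from [10]. The $\zeta_4$ and $\zeta_6$ terms are also accessible by the method of [7, 8], but the other $n_f^4$ terms are not. For SU(3),

$$\begin{aligned}
(\gamma_3^c)_5={}&n_f^5\left[\frac{451}{972}+\frac{140}{243}\zeta_3+\frac{20}{27}\zeta_4-\frac{16}9\zeta_5\right]\\
&+n_f^4\left[-\frac{1312589}{29160}+\frac{54199}{486}\zeta_3+\frac{368}9\zeta_3^2-\frac{3067}{30}\zeta_4-\frac{356}3\zeta_5+\frac{1310}9\zeta_6\right]+O(n_f^3).
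\end{aligned}$$

Numerically, $(\gamma_3^c)_5=0.11483\,n_f^5+62.504\,n_f^4+O(n_f^3)$.

## 4. Relation to the quark mass anomalous dimension

In the ratio of (2.3) to (3.1), the functions $\Psi$ and $\Phi$ cancel. The ratio is independent of $\epsilon$ at leading order, so $B$ drops out as well. At $\mu=2-b$ we obtain

$$\gamma_m=-\frac{4C_F}{C_A}\,\gamma_3^c\left\{1+\frac un\left[\frac{2C_F}{\mu^2}+C_A\Big(\mu-\frac1{2\mu}-\frac1{\mu^2}+\frac5{4(\mu-1)}-\frac32(\mu-1)\Theta\Big)\right]\right\}+O(1/n^3).\tag{4.1}$$

Thus the two RG functions of [1], with the ghost taken in the Landau gauge, determine each other in their two highest powers of $n_f$ at every loop order. The proportionality at leading order is implicit in [10, 12].

As a check, insert the ghost coefficients of [5] into (4.1). For SU(3), the $n_f^3$ term of $(\gamma_m)_4$ comes out as

$$\frac{91865}{1458}+\frac{12848}{81}\zeta_3+\frac{448}9\zeta_4-\frac{5120}{27}\zeta_5,$$

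which is the value found in [1].

## 5. Technical tools

We take $2<\mu<3$ and continue analytically at the end. Traces are normalized to ${\rm tr}\,1=1$.

### 5.1 Graphs and pole rule

In a background field, the inverse propagators are proportional to $\not p-\not A$ and $p^2-\lambda\,p\cdot A$. Let $S(p)=1/\not p$, and let $P(k)$ be the transverse projector. The quark bubble is $n\,\pi(k)$ and the gluon propagator is $D(k)$, where

$$\pi(k)=\frac{(k^2)^{\mu-1}}{G}P(k),\qquad D(k)=\frac Gn\,\frac{P(k)}{(k^2)^{\mu-1+\Delta}},\qquad G=(4\pi)^\mu\Gamma(\mu)\,u .$$

With $\int_k=\int{\rm d}^dk/(2\pi)^d$, the measure $(G/n)\int_k(k^2)^{-\mu}$ reduces to $z\int{\rm d}k^2/k^2$.

Write each inverse propagator as its tree value times $1-\sigma$. The one-loop numerators are $p\cdot P(k)\cdot p$ for the ghost and $(1-d)\,p\cdot(p+k)+2\,p\cdot P(k)\cdot p$ for the quark. They give

$$\sigma_c=\lambda^2\kappa_1\Big(\frac1\Delta+\frac1\mu+O(\Delta)\Big)(p^2)^{-\Delta},\qquad \sigma_\psi=\theta_1\Big(\frac1\Delta+\frac1\mu+\frac1{\mu-2}+O(\Delta)\Big)(p^2)^{-\Delta},\tag{5.1}$$

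where $\kappa_1=cC_Az$. Put $\kappa=\kappa_1(1+\rho_c)$ and $\theta=\theta_1(1+\rho_\psi)$.

Four classes of graphs occur at order $1/n^2$:

- a gluon self-energy insertion;
- the rainbow graph;
- the crossed graph;
- three gluons joining the open line to a quark triangle.

The connected four-gluon function starts at order $1/n^3$ and does not contribute.

We route $p$ along the open line and expand in it. In each logarithmically divergent term we impose $k^2>1$ on a gluon line outside the divergent subgraphs, which is an infrared rearrangement [18]. A graph with $N$ gluon lines then equals $(r/\Delta+s+O(\Delta))/(N\Delta)$, and its counterterm graphs are pure double poles. By (C), **the graph contributes $s$ to the exponent**.

A gluon self-energy insertion multiplies the ghost and quark one-loop integrands by the same function. It therefore cancels in $\rho_c-\rho_\psi$.

### 5.2 Scalar integrals

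Let $k_1+k_2+k_3=0$, $x_i=k_i^2$ and $Q=x_1x_2-(k_1\cdot k_2)^2$. Let $W(x_1,x_2,x_3)$ be homogeneous of degree $-2\mu$, with at most logarithmic divergences of its integral at $x_i\to0$. We define $\langle W\rangle$ as the constant term, for $\delta_i\to0$ with $\sum\delta_i=0$, of

$$\Gamma(\mu)\int\frac{{\rm d}^dk_2}{\pi^\mu}\,W\,x_1^{\delta_1}x_2^{\delta_2}x_3^{\delta_3}\Big|_{x_1=1}.$$

This is an integral over shapes of a triangle, so it does not matter which side is fixed. When $x_i\to0$ the other two sides become equal, and the regulator there depends only on $\delta_i$. Hence the integral has the form $\sum_i r_i/\delta_i+\langle W\rangle+O(\delta)$. It follows that $\langle W\rangle$ is independent of the direction of $\delta$ and invariant under permutations of the $x_i$.

A regulated monomial $\prod x_i^{-a_i}$ integrates to $\Gamma(\mu)\prod\Gamma(\mu-a_i)/\Gamma(a_i)$. For $m_{ij}=m_{ji}=\langle x_1^{i-\mu}x_2^{j-\mu}x_3^{-i-j}\rangle$ this gives

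$$m_{00}=0,\qquad m_{10}=\frac1{\mu-1},\qquad m_{20}=\frac1{\mu-1}+\frac1{\mu-2}-1,\qquad m_{11}=\frac{\mu-1}{\mu-2}.$$

A factor $Q$ raises the dimension by two: $\langle QW\rangle_\mu=c\,\langle W\rangle_{\mu+1}$. We write $m^+_{ij}$ for $m_{ij}$ at $\mu+1$.

The quark triangle is

$$t_{\alpha\beta\rho}=\int_l{\rm tr}\big[\gamma_\alpha S(l_3)\gamma_\beta S(l_1)\gamma_\rho S(l_2)\big],\qquad k_1=l_2-l_3,\quad k_2=l_3-l_1,\quad k_3=l_1-l_2 .$$

It is antisymmetric under exchange of legs, and the three-gluon function is $i\,nf^{abc}DDD\,t$. The triangle obeys the Ward identity

$$k_{1\alpha}t_{\alpha\beta\rho}=\pi_{\beta\rho}(k_2)-\pi_{\beta\rho}(k_3).\tag{5.2}$$

### 5.3 The ghost-gluon coupling

The quark-gluon vertex of QCD satisfies the Slavnov-Taylor identity

$$k\cdot\Gamma(p',p)=\lambda\,F(k)\big[\mathcal S^{-1}(p')H-\bar H\mathcal S^{-1}(p)\big],\qquad p'=p+k.\tag{5.3}$$

Here $\mathcal S$ is the full quark propagator and $F$ is the ghost dressing function. In the Landau gauge the quark-ghost kernels $H,\bar H$ are finite and equal 1 at $k=0$. The constant $\lambda$ is the ghost-gluon vertex at zero incoming ghost momentum, which receives no corrections [14]. In this form (5.3) is insensitive to field normalizations, so it must hold in the model (C).

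Let $\Sigma$ be the one-loop quark self-energy without its colour factor. Contracting the two one-loop vertex graphs with $k$ and using (5.2) gives

$$k\cdot\Gamma=\not k+\Big(C_F-\frac{C_A}2\Big)\big[\Sigma(p)-\Sigma(p')\big]-\frac{C_A}2\big[T(\Delta)-T'(\Delta)\big],\tag{5.4}$$

$$T(\delta)=\int_q\frac{\gamma_\alpha S(p'+q)\gamma_\beta\,[D(q)P(q+k)]_{\alpha\beta}}{((q+k)^2)^{\delta}},\qquad T'(\delta)=\int_q\frac{\gamma_\alpha S(p+q)\gamma_\beta\,[P(q-k)D(q)]_{\alpha\beta}}{((q-k)^2)^{\delta}} .$$

First set $\delta=0$. In the longitudinal parts of the projectors, substitute $q+k=(p'+q)-p$ and $q-k=(p+q)-p'$. This yields

$$T(0)=\Sigma(p')-\not k\,\frac{\sigma_c(k)}{C_A}+U\not p,\qquad T'(0)=\Sigma(p)+\not k\,\frac{\sigma_c(k)}{C_A}-\not p'\,U',$$

$$U=\int_q\frac{\gamma_\alpha S(p'+q)[D(q)k]_\alpha}{(q+k)^2},\qquad U'=\int_q\frac{S(p+q)\gamma_\alpha[D(q)k]_\alpha}{(q-k)^2}.$$

With these values, (5.4) is exactly the one-loop form of (5.3) at $\lambda=1$. The one-loop functions are $F=1+\sigma_c$, $H=1-C_AU'/2$ and $\bar H=1+C_AU/2$.

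It remains to find the finite parts of $T(\Delta)-T(0)$ and $T'(\Delta)-T'(0)$. Their integrands are $O(\Delta)$ at fixed $q$, so only large $q$ contributes. There

$$\gamma_\alpha S\gamma_\beta P_{\alpha\beta}\to-(d-1)\frac{\not q}{q^2},\qquad ((q\pm k)^2)^{-\delta}=(q^2)^{-\delta}\Big(1\mp2\delta\,\frac{q\cdot k}{q^2}+\dots\Big).$$

Terms without an explicit factor $\delta$ give a pure pole in the difference. The term with the factor $\delta$ gives $\pm2\delta\,cz\not k/(\Delta+\delta)$, which is $\pm cz\not k$ at $\delta=\Delta$.

The renormalized vertex (5.4) therefore contains the extra term $-cC_Az\not k$. Comparison with (5.3) gives

$$\lambda=1-\kappa_1+O(1/n^2).\tag{5.5}$$

By (5.1), this contributes $-2\kappa_1$ to $\rho_c$.

### 5.4 Two-gluon graphs

**Rainbow.** For the ghost, the vertices already supply $p^2$. The contribution to $\rho_c$ is then the finite part of $\sigma_c$, namely $\kappa_1/\mu$.

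For the quark, the derivative with respect to $p$ also acts on the factor $(k^2)^{-\Delta}$ of the inner self-energy. This multiplies the outer loop by $1-\Delta/(\mu-2)$. By (5.1), the contribution to $\rho_\psi$ is $\theta_1/\mu$.

**Crossed graph.** Let the gluon momenta be $q=k_1$ and $k=k_2$. Put $r=q+k$ and $w=q\cdot k=(x_3-x_1-x_2)/2$.

The ghost numerator averages to $-(p^2/d)\,wQ/(x_1x_2)$, and the colour factor is $C_A^2/2$. The contribution to $\kappa$ is

$$\frac{C_A^2z^2}{2d}\Big\langle\frac{-wQ}{(x_1x_2)^{\mu+1}x_3}\Big\rangle=\frac{C_A^2z^2}{2d}\,c\,m_{10}^+=\kappa_1\frac{C_Az}{4\mu^2}.$$

For the quark, $\partial_\nu S=-S\gamma_\nu S$ acts on one of the two outer propagators or on the middle one. On an outer propagator we use $\gamma_\nu\gamma_\alpha\not q\gamma_\nu=(d-4)\gamma_\alpha\not q$, which holds for a transverse index $\alpha$. Two traces remain:

$$\begin{aligned}
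N_1&={\rm tr}[\gamma_\alpha\gamma_\beta\not r\gamma_\rho\not k\gamma_\tau]\,P_{\alpha\rho}(q)P_{\beta\tau}(k)=(d-1)(d-3)\,k\cdot r-2(d-2)\,Q/x_1,\\
N_2&={\rm tr}[\gamma_\nu\gamma_\alpha\not q\gamma_\beta\not r\gamma_\nu\not r\gamma_\rho\not k\gamma_\tau]\,P_{\alpha\rho}(q)P_{\beta\tau}(k)\\
&=-(d-1)(d^2-7d+8)\,x_3w-4(d^2-6d+7)\,Q .
\end{aligned}$$

Their integrals are

$$\Big\langle\frac{N_1}{(x_1x_2)^\mu x_3}\Big\rangle=-2(d-2)\,c\,m_{10}^+=-\frac{(d-1)(d-2)}{\mu^2},$$

$$\Big\langle\frac{N_2}{(x_1x_2)^\mu x_3^2}\Big\rangle=(d-1)(d^2-7d+8)\,m_{10}-4(d^2-6d+7)\,c\,m_{11}^+=-2(d-1)(d-3).$$

They enter $\theta$ with weights $2(d-4)$ and $1$, times $-C_F(C_F-C_A/2)z^2/d$. The contribution to $\rho_\psi$ is therefore

$$-\Big(C_F-\frac{C_A}2\Big)z\left[\frac{4(\mu-1)}{\mu^2}+\frac{2\mu-3}{\mu-2}\right].$$

### 5.5 The quark triangle

Let $t^\perp$ be $t$ with all three legs projected transversally, and define

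$$X_1=\delta_{\beta\rho}k_{2\alpha}t^\perp_{\alpha\beta\rho},\qquad X_2=\delta_{\alpha\rho}k_{3\beta}t^\perp_{\alpha\beta\rho},\qquad X_3=\delta_{\alpha\beta}k_{1\rho}t^\perp_{\alpha\beta\rho}.$$

Let $s_1,s_2,s_3$ be the elementary symmetric polynomials in the $x_i$. The open line carries momenta $p-k_1$ and $p+k_3$. The colour factor is $-C_A/2$ relative to the one-loop graph.

The ghost line gives $X_2/(d\,x_1x_3)$. The two derivative terms on the quark line give $-(d-4)/(d\,x_1x_3)$ times $X_1+X_2$ and $X_2+X_3$ respectively. The first diverges only at $x_1\to0$ and the second only at $x_3\to0$, and we cut off the corresponding line in each.

The contributions to $\rho_c$ and $\rho_\psi$ are thus

$$-\frac{C_Az}{2(d-1)}\Big\langle\frac{G\,X}{x_1x_3\,s_3^{\mu-1}}\Big\rangle,\qquad X=X_2\ \ \text{(ghost)},\qquad X=X_1+2X_2+X_3\ \ \text{(quark)}.$$

Their difference contains only the symmetric function $Y=X_1+X_2+X_3$. It equals $C_AzJ/(4(d-1))$, where

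$$J=\Big\langle\frac{2GY}{x_1x_3\,s_3^{\mu-1}}\Big\rangle=\frac13\Big\langle\frac{2GY\,s_1}{s_3^{\mu}}\Big\rangle .$$

**Reduction of $Y$.** We have $2Y=t^\perp\cdot V$, where $V=\delta_{\alpha\beta}(k_1-k_2)_\rho+\text{cyclic}$ is the tree three-gluon vertex. With $L_i=l_i^2$, taking the trace gives

$$t\cdot V=(2-d)\int_l\frac{\sum_{i<j}L_iL_j-\sum_iL_i^2+\sum_iL_i(s_1-x_i)-s_2}{L_1L_2L_3}.$$

The first sum is scaleless. The bubble is $\int_l1/(L_2L_3)=B_0x_1^{\mu-2}$, with $GB_0=(d-1)/(\mu-1)$. A numerator $L_1$ multiplies it by $s_1/2-x_1$. Defining $C=B_0^{-1}\int_l1/(L_1L_2L_3)$, we get

$$G\,t\cdot V=(d-1)\Big[2s_2C-s_1\sum_ix_i^{\mu-2}\Big].$$

The longitudinal parts follow from (5.2) together with

$$k_1\cdot V=x_3P(k_3)-x_2P(k_2),\qquad P_{\alpha\beta}(k_2)P_{\alpha\beta}(k_3)=d-1-\frac{Q}{x_2x_3}.$$

The result is

$$2GY=2(d-1)s_2C+\sum_{\rm cyclic}\left[(d-1)\frac{(x_2^{\mu-1}-x_3^{\mu-1})(x_2-x_3)}{x_1}+\frac{Q\,x_3^{\mu-1}(x_1+x_2-x_3)}{s_3}-(d-1)s_1x_3^{\mu-2}\right].\tag{5.6}$$

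Each of the four terms is bounded as any $x_i\to0$, so permutation symmetry can be applied to each separately. Call their contributions $J_0,J_1,J_2,J_3$, in the order written.

**The terms without $C$.** In $J_1$ we take the regulator $(\delta_1,\delta_2,\delta_3)=(2\delta,-\delta,-\delta)$. This gives

$$J_1=2(d-1)\Big\langle\frac{x_1x_3-x_1x_2+x_3^2-x_2^2}{x_1^{\mu+1}x_2^\mu x_3}\Big\rangle .$$

Taken without their signs, the four monomials have the constant terms

$$0,\qquad\frac1{\mu-1},\qquad-\frac12-\frac1{2\mu},\qquad-\frac12-\frac5{2\mu}+\frac2{\mu^2}+\frac1{\mu-1}.$$

The terms $J_2$ and $J_3$ reduce directly to the $m_{ij}$. Thus

$$\begin{aligned}
J_1&=(d-1)\Big[\frac4\mu-\frac4{\mu^2}-\frac4{\mu-1}\Big],\\
J_2&=c\,(2m_{20}^++2m_{11}^+-m_{00}^+)=(d-1)\Big[\frac1{\mu^2}-\frac2\mu+\frac2{\mu-1}\Big],\\
J_3&=-(d-1)(m_{00}+4m_{10}+2m_{20}+2m_{11})=-(d-1)\Big[\frac6{\mu-1}+\frac4{\mu-2}\Big].
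\end{aligned}$$

**The term with $C$.** By symmetry, $J_0=2(d-1)\langle C\,(1+2x_2/x_3)/s_3^{\mu-1}\rangle$. This is a known type of two-loop integral [19, 16].

Let $I(v)$ be the integral of $C\prod x_i^{-a_i}$ with the measure of Section 5.2, where $a_i=\mu-1+v_i$ and $\sum v_i=0$. The triangle rule gives

$$v_1I=\Gamma(\mu)\Big\{a_2\big[\mathcal G(a_2+1,a_3)-\mathcal G(a_2+1,a_3+2-\mu)\big]+(2\leftrightarrow3)\Big\},$$

where $\mathcal G(a,a')$ is the one-loop integral with indices $a,a'$ and measure ${\rm d}^dk/\pi^\mu$. Equivalently,

$$I=\Gamma(\mu)\prod_i\frac{\Gamma(1-v_i)}{\Gamma(\mu-1+v_i)}\cdot\frac{\sum_iv_i\varphi(v_i)}{v_1v_2v_3},\qquad \varphi(v)=\frac{\Gamma(\mu-1-v)\Gamma(\mu-1+v)}{\Gamma(1-v)\Gamma(1+v)} .$$

For $v\to0$ we use $\varphi=\Gamma^2(\mu-1)(1+\Theta v^2+\dots)$ and $\sum v_i^3=3v_1v_2v_3$. This gives $I\to3(\mu-1)\Theta$. Near $v=(0,-1,1)$,

$$I=\frac{2\mu-3}{v_3-1}+3-2\mu+\frac1{\mu-1}+\frac1{\mu-2}+\dots$$

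Adding $J_0,\dots,J_3$, we obtain

$$\frac J{d-1}=6(\mu-1)\Theta-4(2\mu-3)+\frac2\mu-\frac3{\mu^2}-\frac4{\mu-1}.\tag{5.7}$$

### 5.6 The sum

Collecting the coupling shift, the rainbow, the crossed graph and the triangle, in that order,

$$\frac{\rho_c-\rho_\psi}{z}=-2cC_A+\frac{cC_A+2c(\mu-2)C_F}{\mu}+\frac{C_A}{4\mu^2}+\Big(C_F-\frac{C_A}2\Big)\Big[\frac{4(\mu-1)}{\mu^2}+\frac{2\mu-3}{\mu-2}\Big]+\frac{C_AJ}{4(d-1)} .$$

Separating the colour factors gives

$$\begin{aligned}
f_F-e_F&=4-\frac1\mu-\frac2{\mu^2}+\frac1{\mu-2},\\
f_A-e_A&=\frac32(\mu-1)\Theta-2\mu+\frac1{2\mu}+\frac1{\mu^2}-\frac1{\mu-1}-\frac1{2(\mu-2)} .
\end{aligned}$$

Combined with (2.2), these equations give (3.2). Combined with (2.3), they give (4.1).

## 6. Conclusions

The Landau gauge ghost anomalous dimension is now known in its two highest powers of $n_f$ at every loop order, as the quark mass anomalous dimension already was. Eq. (4.1) ties the two together. Since $\gamma_3(h_*)=-\epsilon-2\kappa$, eq. (3.1) also gives the gluon critical exponent at order $1/n_f^2$.

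We have not computed the six-loop terms with $n_f^3$ or lower powers, and (4.1) adds no new coefficient to $\gamma_m$ itself. To obtain the $n_f^4$ term of the six-loop $\beta$-function, one still needs the corresponding $\overline{\rm MS}$ term of $\gamma_3$, which the critical exponent does not determine.
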